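\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\End}{End}
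\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title[Self-Covering K\"ahler Manifolds]{Self-Covering K\"ahler Manifolds, Integrality, And Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a compact K\"ahler manifold is homotopy equivalent to a nontrivial cover of itself. We prove that, on a finite cover, this covering is pulled back from a fiberwise linear covering of a flat torus bundle. The fundamental group is arbitrary, and the homotopy equivalence need not be holomorphic. As a consequence, if the intersection $G$ of the iterated images of the fundamental group is normal, then $G$ is finitely generated and $\pi_1/G$ is virtually abelian. For K\"ahler manifolds, and up to finite covers, this answers questions of Qin--Su and a topological form of a question of Nekrashevych--Pete.
\end{abstract}

\maketitle

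\section{Introduction}\label{sec_intro}
Let $X$ be a connected finite complex, $q\colon X'\to X$ a covering of finite degree $d>1$, and $h\colon X\to X'$ a based homotopy equivalence. We then say that $X$ is \emph{self-covering}, and we use the notation
\[
f=q\circ h,\qquad \Gamma=\pi_1(X),\qquad \phi=f_\#\colon\Gamma\to\Gamma,\qquad G=\bigcap_{k\ge1}\phi^k(\Gamma).
\]
Thus $\phi$ is injective and its image has index $d$.

The basic examples are linear endomorphisms of tori. One may also apply such an endomorphism to each fiber of a flat torus bundle, or replace tori by nilmanifolds. Van Limbeek \cite{vL} asked whether, up to finite covers, closed manifolds admit any other self-coverings. When $\Gamma$ is abelian, Qin--Su--Wang \cite{QSW} and Qin--Su \cite{QS} proved that $\Gamma/G\cong\Z^n$ and that $f$ is a homotopy pullback of a linear endomorphism of $\T^n$. Qin--Su also showed that the nonabelian case can be much worse. They constructed self-covering closed manifolds with $\Gamma=BS(2,3)$ for which $G$ is a non-normal free group of infinite rank. Their program for general $\Gamma$ \cite[\S11]{QS} turns on the following question.

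\begin{question}\label{que_main}
Suppose $G$ is normal in $\Gamma$. Is $\Gamma/G$, up to finite index, the fundamental group of a closed aspherical manifold? Is it virtually nilpotent?
\end{question}

The second part is the question of Nekrashevych--Pete \cite[Question~1.1]{NP} on strongly scale-invariant groups, restricted to the groups which arise from self-coverings. When $f$ is an expanding map, the answer is given by Gromov's theorem on polynomial growth \cite{Gromov}. A general self-covering expands nothing.

In this paper we answer Question \ref{que_main} for all compact K\"ahler manifolds, and in particular for all smooth complex projective varieties. We also describe their self-coverings when $G$ is not normal.

\subsection{The Structure Theorem}
Our main result says that tori account for every self-covering of a K\"ahler manifold.

\begin{bigthm}\label{thm_structure}
Let $X$ be a self-covering compact K\"ahler manifold. Then there exist a finite index subgroup $\Gamma'\le\Gamma$ with $\phi(\Gamma')\le\Gamma'$, a lattice $A\cong\Z^n$ with $n>0$, a subgroup $H\le\GL(A)$, an endomorphism $\varphi$ of $A$, and an epimorphism
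\[
\rho\colon\Gamma'\longrightarrow A\rtimes H
\]
with the following properties.
\begin{enumerate}
\item $|\det\varphi|=d$, $\bigcap_k\varphi^kA=0$, and $\varphi H\varphi^{-1}=H$.
\item If $\rho(\gamma)=(a,g)$, then $\rho(\phi(\gamma))=(\varphi a,\varphi g\varphi^{-1})$. Moreover $\phi(\ker\rho)=\ker\rho$. Hence
\[
\phi^k(\Gamma')=\rho^{-1}(\varphi^kA\rtimes H),\qquad G\cap\Gamma'=\rho^{-1}(H).
\]
\item The local system $A\otimes\C$ is a direct sum of polarized complex variations of Hodge structure, each with trivial determinant and with at most two nonzero Hodge bundles.
\end{enumerate}
\end{bigthm}

The space $K(A\rtimes H,1)$ is a flat $\T^n$-bundle over $K(H,1)$, and the covering in Theorem \ref{thm_structure} is pulled back from a covering of this bundle which is linear on the fibers.

\begin{remark}
The group $H$ may be infinite, as one sees from multiplication by $2$ on a Kuga family of abelian varieties over a compact Shimura curve. The K\"ahler assumption cannot be dropped. The conclusion fails for the Heisenberg nilmanifold with an expanding map. It also fails for the examples in \cite{QS}, where the group playing the role of $A\rtimes H$ is $\Z[\frac16]\rtimes\Z$.
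\end{remark}

\subsection{Commutativity}
When $G$ is normal, the torus bundle is a single torus.

\begin{bigthm}\label{thm_normal}
Let $X$ be a self-covering compact K\"ahler manifold, and suppose $G$ is normal in $\Gamma$. Then the following statements hold.
\begin{enumerate}
\item $\Gamma/G$ is virtually $\Z^n$ for some $n>0$.
\item There are a finite cover $X_1$ of $X$, a lift $f_1$ of $f$, and a homotopy pullback
\[
\begin{CD}
X_1 @>{f_1}>> X_1\\
@V{\pi}VV @VV{\pi}V\\
\T^n @>{\varphi}>> \T^n
\end{CD}
\]
in which $\varphi$ is linear and $\bigcap_k\varphi^k\Z^n=0$. The homotopy fiber of $\pi$ is connected and has finitely generated integral homology.
\item $G$ is finitely generated.
\end{enumerate}
\end{bigthm}

The next corollary is a K\"ahler version of Gromov's theorem on expanding maps, in which no expansion is assumed.

\begin{bigcor}\label{cor_finite}
Let $X$ be a self-covering compact K\"ahler manifold with $G$ finite. Then $\pi_1(X)$ is virtually abelian, and the universal cover of $X$ is homotopy equivalent to a finite Poincar\'e complex. If $X$ is also aspherical, then it is finitely covered by a complex torus.
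\end{bigcor}

\begin{remark}
Finite covers are needed in Theorem \ref{thm_normal}. Let $E=\C/\Lambda$, let $Y$ be a K3 surface with a free involution $\iota$, and let $X=(E\times Y)/\langle(-1,\iota)\rangle$. Choose $b$ such that $2b$ is a primitive vector of $\Lambda$. Put $f(z,y)=(4z+b,y)$, with base point over $z=-b/3$. Then $\Gamma=\Lambda\rtimes\{\pm1\}$ and $G=1$. Thus $\Gamma/G$ has torsion, and $K(\Gamma/G,1)$ is not finitely dominated.
\end{remark}

\subsection{Earlier Work}
The closest result is due to van Limbeek \cite{vL}. He obtained the conclusion of Theorem \ref{thm_structure}(1)--(2), with $H=1$, for finite complexes when all iterates of $f$ are regular coverings. Der\'e \cite{Dere} answered the Nekrashevych--Pete question for virtually polycyclic groups. Hurder--Lukina--van Limbeek \cite{HLvL} answered it under a finiteness assumption on a profinite completion. Like them, we start from Reid's theorem \cite{Reid} on endomorphisms of profinite groups.

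There is also a large literature on \emph{holomorphic} self-coverings; see \cite{FN}, \cite{NZ} and \cite{vL}. A holomorphic map permutes the fibers of the canonical fibrations of $X$, and this is the starting point of \cite{FN} and \cite{NZ}. A homotopy equivalence need not respect these fibrations, so a different method is needed.

\subsection{Cohomological Foundation}
The profinite completion of $\Gamma$ splits as $\hG=N\rtimes D$, where $\phi$ contracts $N$ and is bijective on $D$. We shall see that $N$ is a product of torsion free nilpotent $p$-adic Lie groups $N_p$. It is the profinite shadow of the fiber that we are looking for. The difficulty is that there is no evident reason for $\Gamma$ to contain any element which acts on $N$ as a nontrivial translation.

We overcome this difficulty by showing that $X$ has the cohomology of a bundle with fiber $N$. Fix a prime $p\mid d$ and the ring of integers $\cO$ of a finite extension of $\Q_p$. Let $m=\dim N_p$ and $\delta=H_m(N;\cO)$. The $D$-module $\delta$ is free of rank one over $\cO$. A continuous class $y\in H^m(\hG;\delta)$ restricts to an element $\deg y\in H^m(N;\delta)=\cO$. A cohomology class of $X$ with coefficients in a finite $D$-module is called \emph{ordinary} if it is periodic under $f^*$; see Section \ref{sec_contraction}.

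\begin{bigthm}\label{thm_cup}
Let $X$ be a self-covering finite complex. Let $M$ be a finite $\cO$-module with a continuous action of $D$, let $\kappa\in H^i(X;M)$ be ordinary, and let $y\in H^m(\hG;\delta)$. If $\kappa\cup y=0$ in $H^{i+m}(X;M\otimes_{\cO}\delta)$, then $(\deg y)\,\kappa=0$.
\end{bigthm}

On a K\"ahler manifold, Theorem \ref{thm_cup} produces nonzero classes of high degree. These classes cannot come from the low dimensional varieties through which non-integral representations are known to factor. This gives integrality, and then the required translations.

\subsection{Outline}
Section \ref{sec_contraction} describes $N$, and Section \ref{sec_cup} proves Theorem \ref{thm_cup}. Both sections apply to arbitrary finite complexes. In Section \ref{sec_hodge} we use Hodge theory to show that $N$ is abelian and carries variations of Hodge structure. Integrality is proved in Section \ref{sec_integral}. Theorems \ref{thm_structure} and \ref{thm_normal} and Corollary \ref{cor_finite} are proved in Section \ref{sec_proof}. Section \ref{sec_questions} records what remains open.

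\section{Contraction Groups}\label{sec_contraction}
In this section and the next, $X$ is any self-covering finite complex.

A subgroup $\Delta$ is \emph{invariant} if $\phi(\Delta)\le\Delta$. Let $\Gamma_j$ be the intersection of the kernels of all homomorphisms from $\Gamma$ to groups of order at most $j$. These subgroups are normal and invariant, and are cofinal among the subgroups of finite index.

If $\Delta$ is invariant and of finite index, then $f$ lifts to the corresponding cover. That cover is self-covering with the same $d$. Moreover
\begin{equation}\label{eq_G}
\textstyle\bigcap_k\phi^k(\Delta)=G\cap\Delta.
\end{equation}
Indeed, $\phi$ is an automorphism of $G$, and it maps the finite index subgroup $G\cap\Delta$ into itself, hence onto itself.

The map $\phi$ extends to an injective endomorphism of $\hG$ whose image has index $d$. On each $\Gamma/\Gamma_j$ the sequence $\phi^{k!}$ is eventually equal to an idempotent endomorphism. Hence $\epsilon=\lim_k\phi^{k!}$ is an idempotent endomorphism of $\hG$. Put $N=\ker\epsilon$ and $D=\operatorname{im}\epsilon$. We obtain Reid's decomposition \cite{Reid}:
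\[
\hG=N\rtimes D,\qquad \phi(D)=D,\qquad [N:\phi(N)]=d,\qquad \phi^k\to1\text{ uniformly on }N.
\]
Every closed invariant subgroup is preserved by $\epsilon$, and so it splits in the same way. In particular, passing to an invariant subgroup of finite index replaces $N$ and $D$ by open subgroups. We put $D_j=D\cap\hG_j$, so that $\phi(D_j)=D_j$.

\subsection{Two Projectors}
Let $M$ be a finite $D$-module, viewed as a local system on $X$ through $\epsilon$. Since $\phi$ induces an automorphism of each $D/D_j$, we have $(f^k)^*M=M$ whenever $k$ is sufficiently divisible. The map $f^k$ is a homotopy equivalence followed by a finite covering. So for such $k$ it induces a pullback $f^{k*}$ and a transfer $f^k_!$ on the finite group $H^i(X;M)$. Following the pattern of Hida's ordinary projector, we define idempotents
\[
e=\lim_k f^{k!\,*},\qquad e'=\lim_k f^{k!}_!.
\]
A class $\kappa$ is \emph{ordinary} if $e\kappa=\kappa$. Classes pulled back from the cohomology of $D$ are ordinary, and so are products of ordinary classes. The projection formula gives
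\begin{equation}\label{eq_projection}
e'(\kappa\cup y)=\kappa\cup e'y\qquad\text{if $\kappa$ is ordinary.}
\end{equation}

Both idempotents are natural in $M$ and commute with connecting homomorphisms. We extend them to discrete torsion $D$-modules by direct limits. Then $eH^*(X;-)$ and $e'H^*(X;-)$ take short exact sequences to long exact sequences.

For an open subgroup $U\le\hG$, let $X_U$ be the corresponding finite cover. For a closed subgroup $P$, put $H^*(X_P;M)=\varinjlim_{U\supseteq P}H^*(X_U;M)$. These groups vanish above degree $\dim X$. We write $\widehat X$ for $X_{\{1\}}$.

Let $I(M)=C(D,M)$ be the coinduced module of locally constant functions. By Shapiro's lemma, $H^*(X;I(M))=H^*(X_N;M)$. Hence $e$ and $e'$ act on $H^*(X_N;M)$. For constant coefficients, they are induced by the lifts of $f$ to the covers $X_{ND_j}$.

\begin{lemma}\label{lem_LH}
For every prime $p$ and every closed subgroup $P\le N$, the cup product gives an isomorphism
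\[
H^*(P;\F_p)\otimes eH^*(X_N;\F_p)\longrightarrow H^*(X_P;\F_p).
\]
\end{lemma}
\begin{proof}
All coefficients are $\F_p$. Fix $j$. The $k$-th iterate of $f$ on $X_{ND_j}$ is a homotopy equivalence onto $X_{\phi^k(N)D_j}$ followed by the covering map. So the direct system $\{H^*(X_{\phi^k(N)D_j})\}_k$ is isomorphic to the system obtained by iterating $f^*$ on the finite group $H^*(X_{ND_j})$. Therefore $eH^*(X_{ND_j})$ maps bijectively onto its limit. The subgroups $\phi^k(N)D_j$ form a neighborhood basis of the identity. Letting $j\to\infty$, we see that $eH^*(X_N)\to H^*(\widehat X)$ is bijective.

In particular, every class on $\widehat X$ comes from $X_P$, and $P$ acts trivially on $H^*(\widehat X)$. The multiplicative spectral sequence
\[
H^a(P)\otimes H^b(\widehat X)\Longrightarrow H^{a+b}(X_P)
\]
therefore degenerates, and the lemma follows as in the Leray--Hirsch theorem.
\end{proof}

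A \emph{contraction group} is a topological group with an automorphism whose powers send each element to $1$ in the limit. By Gl\"ockner--Willis \cite[Theorem~B]{GW}, a torsion free, totally disconnected, locally compact contraction group is a finite product of $p$-adic Lie groups. By \cite{JWang}, each factor is the group of $\Q_p$-points of a unipotent algebraic group.

\begin{proposition}\label{prop_N}
We have $N=\prod_{p\mid d}N_p$, where $N_p$ is a nontrivial compact open subgroup of the $\Q_p$-points of a unipotent algebraic group $\mathbf N_p$.
\end{proposition}
\begin{proof}
If $N$ contained a subgroup $P$ of prime order $p$, then Lemma \ref{lem_LH} would give $H^i(X_P;\F_p)\ne0$ for every $i$. So $N$ is torsion free. The direct limit $\bigcup_k\phi^{-k}(N)$ is a torsion free contraction group which contains $N$ as a compact open subgroup. Now apply the results just quoted. Since $[N:\phi(N)]=d$, the primes which occur are the divisors of $d$.
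\end{proof}

For regular coverings, van Limbeek \cite{vL} obtains a related finiteness statement from rank bounds for free actions of finite groups.

Let $\fn_p$ be the Lie algebra of $\mathbf N_p$. Both $D$ and $\phi$ act on it by automorphisms. As $N_p$ is an iterated extension of copies of $\Z_p$, it is an orientable Poincar\'e duality group of dimension $m=\dim\fn_p$. The group $D$ acts on $H_m(N;\Z_p)$ through its determinant on $\fn_p$.

\section{Cup Products}\label{sec_cup}
\begin{proof}[Proof of Theorem \ref{thm_cup}]
All torsion modules in this proof are $p$-primary. Let $\delta_0=H_m(N;\Z_p)$, so that $\delta=\delta_0\otimes\cO$.

\emph{Step 1: the projector $e'$ on $X_N$.} By Lemma \ref{lem_LH},
\[
H^*(X_N;\F_p)=H^*(N;\F_p)\otimes eH^*(X_N;\F_p).
\]
By \eqref{eq_projection}, $e'$ acts through the first factor. There $f^k_!$ is the composite of the isomorphism $H^b(N)\cong H^b(\phi^kN)$ with the corestriction to $H^b(N)$. The corestriction is Poincar\'e dual to the restriction $H^{m-b}(N)\to H^{m-b}(\phi^kN)$. This restriction is bijective if $b=m$. If $b<m$, it is zero for large $k$, because $H^{m-b}(N)$ is finite and $\bigcap_k\phi^kN=1$. Hence $e'$ is the projection onto
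\begin{equation}\label{eq_top}
e'H^*(X_N;\F_p)=H^m(N;\F_p)\otimes eH^{*-m}(X_N;\F_p).
\end{equation}

\emph{Step 2: a Thom class.} By \eqref{eq_top} and d\'evissage, $e'H^i(X;I(M))=0$ for $i<m$ and every torsion module $M$. Using the exact sequences
\begin{equation}\label{eq_shift}
0\to M\to I(M)\to Q\to0
\end{equation}
and induction on $i$, we obtain $e'H^i(X;M)=0$ for $i<m$. Thus $e'H^m(X;-)$ is left exact. It follows that restriction identifies $e'H^m(X;M)$ with the $D$-invariants in $e'H^m(X_N;M)$.

The map $e'\colon H^m(N;\delta_0/p^a)\to e'H^m(X_N;\delta_0/p^a)$ is bijective for $a=1$ by \eqref{eq_top}. It is then bijective for all $a$ by the five lemma. Its source is $\Z/p^a$ with the trivial action of $D$. Consequently
\[
e'H^m(X;\delta_0/p^a)\cong\Z/p^a.
\]
The elements corresponding to $1$ define a class $\xi\in H^m(X;\delta_0)$. By construction, every $y\in H^m(\hG;\delta)$ satisfies
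\begin{equation}\label{eq_thom}
e'y=(\deg y)\,\xi.
\end{equation}

\emph{Step 3: injectivity.} By \eqref{eq_projection}, the product with $\xi$ defines maps
\[
\mu^i_M\colon eH^i(X;M)\longrightarrow e'H^{i+m}(X;M\otimes\delta_0).
\]
They are natural in $M$, and commute with connecting homomorphisms up to sign. They are bijective for $M=I(\F_p)$ by \eqref{eq_top}. By d\'evissage and direct limits, they are bijective for every coinduced module.

We claim that $\mu^i_M$ is injective for every $M$. This is trivial for $i<0$. Consider the long exact sequences of \eqref{eq_shift}. The maps $\mu^{i-1}_{I(M)}$ and $\mu^i_{I(M)}$ are bijective, and $\mu^{i-1}_Q$ is injective by induction. The four lemma shows that $\mu^i_M$ is injective.

Finally, suppose $\kappa$ is ordinary and $\kappa\cup y=0$. By \eqref{eq_projection} and \eqref{eq_thom}, we have $(\deg y)\,\kappa\cup\xi=e'(\kappa\cup y)=0$. Hence $(\deg y)\,\kappa=0$.
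\end{proof}

Let $\K=\overline{\Q}_p$. By a \emph{representation of $D$} we mean a finite dimensional $\K$-linear representation $M$ which comes from a continuous one over a finite extension of $\Q_p$. It contains an invariant lattice $M^\circ$, and $H^*(X;M^\circ)=\varprojlim_aH^*(X;M^\circ/p^a)$. So $e$ acts on $H^*(X;M)$, and ordinary classes are defined. Passing to the limit in Theorem \ref{thm_cup} gives the following.

\begin{corollary}\label{cor_cup}
Let $M$ be a representation of $D$, and let $\kappa\in H^*(X;M)$ be a nonzero ordinary class. If $y\in H^m(\hG;\delta_0\otimes\K)$ has $\deg y\ne0$, then $\kappa\cup y\ne0$ in the cohomology of $X$.
\end{corollary}

We also use two elementary facts. First, $H^i(\hG;M)\to H^i(X;M)$ is bijective for $i=1$ and injective for $i=2$; see \cite[I.2.6]{Serre}. Second, a class $b\in H^1(X;M)$ restricts to a $D$-equivariant homomorphism $b|_N\colon N\to M$. If $b|_N=0$, then $b$ comes from $D$ and is ordinary.

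\section{Hodge Theory}\label{sec_hodge}
From now on, $X$ is a self-covering compact K\"ahler manifold. We replace $\Gamma$ by some $\Gamma_j$ so that, for each $p\mid d$, the group $D$ acts trivially modulo $p^2$ on a lattice in $\fn_p$. Then the eigenvalues of the elements of $\Gamma$ on $\fn_p$ generate a torsion free group. In particular, the image of $\Gamma$ in any subquotient of $\fn_p\otimes\K$ is torsion free and has connected Zariski closure.

Fix $p\mid d$, and put $V=\fn_p\otimes\K$. A field isomorphism $\iota\colon\K\to\C$ turns a representation $M$ of $D$ into a complex local system $M^\iota$ on $X$. It preserves cohomology and cup products.

We recall some facts from Simpson \cite[\S\S1, 2, 4]{Simpson}. A semisimple complex local system has a harmonic metric. Its connection splits as $\nabla=\nabla'+\nabla''$, where $\nabla''=\bar\partial+\theta$ and $\theta$ is the Higgs field. Let $\cE^*$ denote the forms with values in the local system. The natural maps
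\begin{equation}\label{eq_formal}
(\ker\nabla',\nabla'')\to(\cE^*,\nabla),\qquad
(\ker\nabla',\nabla'')\to(\cE^*,\nabla''),\qquad
(\ker\nabla',\nabla'')\to(H^*_{\nabla'},0)
\end{equation}
are quasi-isomorphisms, compatible with tensor products. If the Higgs bundle $(E,\theta)$ is isomorphic to $(E,t\theta)$ for all $t\in\C^*$, then the local system underlies a polarized complex variation of Hodge structure. We call such an object simply a \emph{variation}.

\subsection{Commutativity of $N$}
The next argument is a twisted form of the proof that formal nilmanifolds are tori \cite{Hasegawa}.

\begin{lemma}\label{lem_abelian}
The group $N_p$ is abelian, and $V$ is a semisimple representation of $D$.
\end{lemma}
\begin{proof}
Let $\mathbf D$ be the Zariski closure of $D$ in $\GL(V)$. Write $\mathbf D=\mathbf U_D\rtimes L$ with $\mathbf U_D$ unipotent and $L$ reductive. The image of $\Gamma$ is Zariski dense in $\mathbf G=\mathbf N_p\rtimes\mathbf D$. The unipotent radical of $\mathbf G$ has Lie algebra $\fu=V\rtimes\fu_D$. We regard $\fu$ as an $L$-module, and hence as a semisimple representation of $D$.

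Let $y_0\colon\Lambda^m\fu\to\Lambda^mV$ be induced by the projection $\fu\to\fu/\fu_D=V$. This is the invariant volume form of $\mathbf G/\mathbf D$, so it is an $L$-invariant Lie algebra cocycle. It defines a class in the rational cohomology $H^m(\mathbf G;\Lambda^mV)$, and hence a continuous class $y\in H^m(\hG;\Lambda^mV)$. Its restriction to $N_p$ is the volume class. So $\deg y\ne0$.

Now use $\iota$. After a smooth reduction to $L$, the flat $\mathbf G$-bundle on $X$ has connection $\nabla+\alpha$, where $\alpha\in\cE^1(\fu)$ satisfies the Maurer--Cartan equation. The image of $y$ in the cohomology of $X$ is represented by $y_0(\alpha,\dots,\alpha)$. The Lie algebra $\fu$ is nilpotent, and the first map in \eqref{eq_formal} is a quasi-isomorphism on each term of its lower central series. By the equivalence theorem of Goldman--Millson \cite[\S2]{GM}, we may change the reduction so that $\alpha\in\ker\nabla'$.

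The third map in \eqref{eq_formal} sends $\alpha$ to a class $a\in H^1(X;\fu)$. By multiplicativity, $y=y_0(a,\dots,a)$ in $H^m(X;\Lambda^mV)$. Both sides come from $\hG$. Corollary \ref{cor_cup}, with $\kappa=1$, shows that their difference has degree zero. Hence $y_0(a,\dots,a)$ has nonzero restriction to $N$.

The homomorphism $a|_N$ extends to a $\mathbf D$-equivariant linear map $V\to\fu$. Since its $m$-th exterior power is nonzero, this map is injective. It kills $[V,V]$ because it is a homomorphism to an abelian group. It kills $[\fu_D,V]$ because $\mathbf U_D$ acts trivially on its target. Thus $[V,V]=0$ and $\fu_D=0$.
\end{proof}

So $N$ is abelian, $V=N_p\otimes_{\Z_p}\K$, and the projection $\hG=N\rtimes D\to N$ is a cocycle. We denote this cocycle by $c$. If $M$ has dimension $w$ and $b\in H^1(X;M)$, we write $b^w\in H^w(X;\det M)$ for the top exterior power of $b$.

\begin{lemma}\label{lem_nonzero}
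Let $M$ be a representation of $D$ of dimension $w$. Suppose $b\in H^1(X;M)$ and $b(N)$ spans $M$. Then $\kappa\cup b^w\ne0$ for every nonzero ordinary class $\kappa$. Moreover, $b^w$ is a factor of a class $y$ on $\hG$ with $\deg y\ne0$.
\end{lemma}
\begin{proof}
The map $b|_N$ gives a surjection $V\to M$. By Lemma \ref{lem_abelian}, it extends to an isomorphism $V\cong M\oplus M'$. Let $b'$ be the component of $c$ in $M'$. Then $y=b^w\cup(b')^{m-w}$ has nonzero degree, and Corollary \ref{cor_cup} applies.
\end{proof}

\subsection{Variations of Hodge Structure}
Let $W$ be an irreducible summand of $V$, of dimension $w$. Let $c_W\in H^1(X;W)$ be the corresponding component of $c$.

\begin{proposition}\label{prop_vhs}
For every $\iota$, the local system $W^\iota$ is a variation with at most two nonzero Hodge bundles.
\end{proposition}
\begin{proof}
We may assume that $W$ is nontrivial, and we suppress $\iota$. The Higgs field $\theta$ is a $\nabla''$-closed form with values in $\End W$. By \eqref{eq_formal}, it defines a class $a\in H^1(X;\End W)$.

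We have $a\cup a=0$ in $H^2(X;\End W)$, since $\theta\wedge\theta=0$. Let $\mathbf r$ act on forms of type $(r,s)$ as multiplication by $r$. Then $\mathbf r\nabla''-\nabla''\mathbf r=\theta\wedge{}$. So wedging with $\theta$ is zero on cohomology, and
\begin{equation}\label{eq_ac}
a\cdot c_W=0\quad\text{in }H^2(X;W).
\end{equation}
We claim that $a=0$.

Suppose first that $a|_N\ne0$. Both of the above identities hold on $\hG$, and we restrict them to $N$. Viewing $a$ and $c_W$ as linear maps on $V$, we obtain
\[
a(v)c_W(v')=a(v')c_W(v),\qquad a(v)a(v')=a(v')a(v).
\]
By the first identity, $a$ factors through $c_W\colon V\to W$. The two identities then say that $x*x'=a(x)x'$ is a nonzero, commutative, associative, $D$-invariant product on $W$. Since $W$ is irreducible, $W*W=W$. So the nilradical is a proper invariant subspace, and it vanishes. The algebra $W$ therefore has a unit, which is fixed by $D$. This is impossible, because $W$ is nontrivial.

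Thus $a|_N=0$, and $a$ is ordinary. Multiply \eqref{eq_ac} by the $(w-1)$-st exterior power of $c_W$, and use $W\otimes\Lambda^{w-1}W\cong\End W\otimes\det W$. This gives $a\cup c_W^w=0$. By Lemma \ref{lem_nonzero}, $a=0$, as claimed.

Hence $\theta=\nabla''u$ for some endomorphism $u$. That is, $u$ is holomorphic and $[\theta,u]=\theta$. The automorphisms $\exp(zu)$, $z\in\C$, identify $(E,\theta)$ with all the $(E,t\theta)$. So $W$ is a variation, say with Hodge bundles $W^s$.

By the Hodge theory of Deligne and Zucker \cite[\S2]{Zucker}, $H^1(X;W)$ is spanned by the classes of closed forms which lie in $\cE^{1,0}(W^{s-1})\oplus\cE^{0,1}(W^s)$ for some $s$. One such class $b$ has $b|_N\ne0$. Then $b(N)$ spans $W$, so $b^w\ne0$ by Lemma \ref{lem_nonzero}. But the top exterior power of a form with values in a proper subbundle is zero. Therefore $W=W^{s-1}\oplus W^s$.
\end{proof}

\begin{lemma}\label{lem_det}
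The character of $W$ takes algebraic values on $\Gamma$, and $\det W$ is trivial. In particular, the Zariski closure of $\Gamma$ in $\GL(W)$ is connected and semisimple.
\end{lemma}
\begin{proof}
Let $x=\tr\gamma$ and $x'=\tr\gamma^{-1}$. Each $W^\iota$ has an invariant nondegenerate Hermitian form, so $\iota(x')=\overline{\iota(x)}$. Thus $x+x'$ and $xx'$ are real under every $\iota$. They are therefore algebraic, and so is $x$.

Assume that $W$ is nontrivial, and put $\chi=\det W$. We claim that $a\cup c_W^w\ne0$ for every nonzero $a\in H^1(X;\K)$. If $a|_N=0$, this is Lemma \ref{lem_nonzero} with $\kappa=a$. Otherwise $(a,c_W)(N)$ spans $\K\oplus W$, and it is Lemma \ref{lem_nonzero} with $\kappa=1$.

Consider the set of complex characters $\chi'$ of $\Gamma$ with $\dim H^w(X;\chi')\ge\dim H^w(X;\chi)$. By B.~Wang's theorem \cite{BWang}, it is a finite union of torsion translates of subtori. Suppose that one of these translates passes through $\chi$ and has a nonzero tangent vector $a$. By semicontinuity, $\dim H^w$ is constant along it near $\chi$. Then every class in $H^w(X;\chi)$ extends to first order in the direction $a$, which means that it is killed by $a$. This contradicts the claim. Hence $\chi$ is a torsion character. By our choice of cover, it is trivial.
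\end{proof}

By Lemma \ref{lem_det}, the $W^\iota$ form a finite set of Galois conjugate local systems. Each has a holomorphic period map from the universal cover $\widetilde X$ to a bounded symmetric domain $\mathrm U(a,b)/(\mathrm U(a)\times\mathrm U(b))$. This domain is a point if $ab=0$.

Let $\omega(W^\iota)\in H^2(X;\Q)$ be the first Chern class of the holomorphic Hodge subbundle. It is represented by the pullback of an invariant K\"ahler form on the domain. Up to sign, it is the first Chern class of any maximal positive definite subbundle for the flat Hermitian form. So, up to sign, it is a characteristic class of the local system.

The action of $\phi$ on $V$ permutes the isomorphism classes of the irreducible summands. Hence $(f^k)^*W^\iota\cong W^\iota$ for some $k>0$, and $(f^{2k})^*$ fixes $\omega(W^\iota)$. We have proved the following.

\begin{lemma}\label{lem_omega}
Each class $\omega(W^\iota)$ is periodic under $f^*$. It is therefore ordinary at every prime dividing $d$.
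\end{lemma}

\section{Integrality}\label{sec_integral}
Call a semisimple representation of $\Gamma$ \emph{integral} if its traces are algebraic integers. In that case, the ring generated by the image of $\Gamma$ is a finitely generated abelian group. Also, the direct sum of the Galois conjugates of the representation has discrete image.

For a homomorphism $\tau$ defined on $\Gamma$, let $X\dashrightarrow Z_\tau$ be its Shafarevich map, or $\Gamma$-reduction \cite{Campana}. This is an almost holomorphic fibration. A subvariety through a very general point is contracted if and only if its fundamental group has finite image under $\tau$. We need the following facts.
\begin{enumerate}
\item[(S1)] $\dim Z_{(\tau_1,\tau_2)}\le\dim Z_{\tau_1}+\dim Z_{\tau_2}$. This follows from the definition.
\item[(S2)] If the image of $\tau$ is torsion free, then $\tau$ factors through $\pi_1(Z)$ for a smooth model $X^*\to Z$ of the Shafarevich map \cite[\S2.2]{CCE}. Here $X^*\to X$ is a modification.
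\item[(S3)] If $\tau$ is the monodromy of a variation and has discrete image, then $\dim Z_\tau$ is the generic rank of the period map \cite[\S3.3]{CCE}.
\item[(S4)] If $\tau$ is a Zariski dense, unbounded representation into a simple algebraic group over an $\ell$-adic field, then $\dim Z_\tau$ is at most the rank of that group.
\end{enumerate}
For projective $X$, statement (S4) is the factorization theorem of Jost--Zuo \cite{JZ}; see also Katzarkov \cite{Katzarkov} and Zuo \cite{Zuo}. The K\"ahler case reduces to the projective one. Indeed, on a finite cover, such a $\tau$ factors through a smooth projective model of $Z_\tau$ \cite[Th\'eor\`eme~1]{CCE}.

\begin{proposition}\label{prop_integral}
Every irreducible summand $W$ of $V$ is integral.
\end{proposition}
\begin{proof}
Suppose not. Let $\lambda_W$ be the representation on $W$, and let $L$ be the Zariski closure of its image. Let $\fl_i$ be the simple ideals of the Lie algebra of $L$. Write $r_i$ for the rank of $\fl_i$, and put $r=\sum_ir_i$. Let $\lambda_i$ be the adjoint representation of $\Gamma$ on $\fl_i$.

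Let $J$ be the set of those $i$ for which $\lambda_i$ is integral. Put $\lambda_J=(\lambda_i)_{i\in J}$ and $s=\dim Z_{\lambda_J}$. If $i\notin J$, then $\lambda_i$ is unbounded over some $\ell$-adic field. Since the center of $L$ is finite, (S1) and (S4) give
\begin{equation}\label{eq_upper}
\dim Z_{\lambda_W}\le s+\sum_{i\notin J}r_i.
\end{equation}

\emph{Step 1: the class $c_W$ comes from the Shafarevich variety.} Let $\Pi\trianglelefteq\Gamma$ be the image of the fundamental group of a general fiber of $X\dashrightarrow Z_{\lambda_W}$. The group $\lambda_W(\Pi)$ is finite, hence trivial. So $c_W(\Pi)$ is a finitely generated, $\Gamma$-invariant subgroup of $W$. If it were nonzero, it would span $W$, and $W$ would be integral. Therefore $c_W(\Pi)=0$.

It follows that the affine representation $(c_W,\lambda_W)$ has the same Shafarevich map as $\lambda_W$. Its image is torsion free. By (S2), both $W$ and $c_W$ are pulled back from a smooth model $Z$ of $Z_{\lambda_W}$. Here and below we regard the cohomology of $X$ as a direct summand of that of $X^*$.

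\emph{Step 2: an ordinary class.} Let $\omega$ be the sum of the classes $\omega(W^\iota)$ over the distinct conjugates of $W$. It is pulled back from $Z$, and it is ordinary by Lemma \ref{lem_omega}. We claim that $\omega^s\ne0$.

Each ideal $\fl_i^\iota$ is a subvariation of $\End W^\iota$, because the Hodge grading normalizes the algebraic monodromy group \cite[Lemma~4.4]{Simpson}. So the period map of the sum of all conjugates of $\lambda_J$ factors through the product of the period maps of the $W^\iota$. The former has generic rank $s$ by (S3). Hence the latter has generic rank at least $s$. Thus $\omega$ is represented by a semipositive form which has rank at least $s$ somewhere, and the claim follows.

By Lemma \ref{lem_nonzero},
\begin{equation}\label{eq_product}
\omega^s\cup c_W^w\ne0.
\end{equation}

\emph{Step 3: $W$ is not isomorphic to $W^*$.} Fix $\iota$. The flat Hermitian form identifies $\overline W$ with $W^*$. So the complex conjugate of $c_W$ is a class $\bar c\in H^1(X;W^*)$, which is also pulled back from $Z$. Conjugating \eqref{eq_product}, we get $\omega^s\cup\bar c^{\,w}\ne0$.

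If $\bar c|_N=0$, then this last class is ordinary. If $\bar c|_N\ne0$, then $(c_W,\bar c)(N)$ spans $W\oplus W^*$, because $W\not\cong W^*$. In either case, Lemma \ref{lem_nonzero} gives
\[
\omega^s\cup\bar c^{\,w}\cup c_W^w\ne0.
\]
This class comes from $Z$, so $s+w\le\dim Z$. By \eqref{eq_upper}, $w\le r$. However, the weights of $W$ span a space of dimension $r$ and sum to zero, so $w\ge r+1$. This is a contradiction.

\emph{Step 4: $W$ is isomorphic to $W^*$.} Now the nonzero weights occur in opposite pairs, so $w\ge2r$. By \eqref{eq_product} and \eqref{eq_upper},
\[
2s+w\le2\dim Z\le2s+2\sum_{i\notin J}r_i\le2s+w.
\]
Hence $J$ is empty, $s=0$, and $w=2\dim Z$. Thus $c_W^w$ comes from the top cohomology of $Z$.

Choose a $D$-invariant $\cO$-lattice $W^\circ$ which contains the values of $c_W$. Let $D'$ be the kernel of $D\to\GL(W^\circ/p^j)$. The cover $X_{ND'}$ is induced by a cover of $Z$ of degree $[D:D']$. The image of $D$ in $\GL(W^\circ)$ is an infinite pro-$p$ group. So, given $a$, this degree is divisible by $p^a$ when $j$ is large. A covering multiplies a top dimensional class by its degree. Therefore $c_W^w$ vanishes modulo $p^a$ on $X_{ND'}$.

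By Lemma \ref{lem_nonzero}, $c_W^w$ is a factor of an integral class $y$ with $\deg y\ne0$, and $y$ does not depend on $a$. Apply Theorem \ref{thm_cup} to $M=C(D/D',\cO/p^a)$ and $\kappa=1$. It shows that $p^a$ divides $\deg y$. As $a$ is arbitrary, this is a contradiction.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec_proof}
We keep the cover chosen in Section \ref{sec_hodge}, and we now treat all primes $p\mid d$ together. Write the abelian group $N$ additively, and let $\varphi$ denote the restriction of $\phi$ to $N$. Let $\lambda\colon\Gamma\to\operatorname{Aut}(N)$ be the conjugation action. Then
\[
\rho=(c,\lambda)\colon\Gamma\longrightarrow N\rtimes\operatorname{Aut}(N)
\]
is a homomorphism, and
\begin{equation}\label{eq_equiv}
c(\phi(\gamma))=\varphi\,c(\gamma),\qquad \lambda(\phi(\gamma))\,\varphi=\varphi\,\lambda(\gamma).
\end{equation}
Let $A=c(\ker\lambda)$ be the group of translations in $\rho(\Gamma)$. It is invariant under $\Gamma$ and under $\varphi$.

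\begin{lemma}\label{lem_translation}
The closure of $A$ is open in $N$.
\end{lemma}
\begin{proof}
Take all the conjugates $W^\iota$ of all the summands $W$, for all $p\mid d$. Let $\mathcal D$ be the product of their period domains, and let $\omega$ be the sum of their classes $\omega(W^\iota)$. By Proposition \ref{prop_integral}, $\lambda(\Gamma)$ is a discrete group of automorphisms of the sum of these local systems. It is torsion free, so it acts freely and properly on $\mathcal D$.

The period map descends to a holomorphic map $X\to\lambda(\Gamma)\backslash\mathcal D$. Let $X\to Z$ be its Stein factorization, let $s=\dim Z$, and let $F$ be a general fiber. Then $\lambda$ is trivial on $\pi_1(F)$. Moreover, $\omega^s$ is a positive multiple of the Poincar\'e dual of $F$.

Fix $p$, and let $c_p\in H^1(X;V)$ be the $p$-component of $c$. By Lemmas \ref{lem_omega} and \ref{lem_nonzero}, $\omega^s\cup c_p^m\ne0$. The coefficient system $\det V$ is trivial by Lemma \ref{lem_det}. Poincar\'e duality now shows that $c_p^m|_F\ne0$. Hence $c_p(\pi_1(F))$ spans $V$.

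So the projection of $A$ has open closure in each $N_p$. A closed subgroup of $N$ is the product of its projections, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
Let $A_1\le N$ be generated by $c(\Gamma)$. As a $\Z[\lambda(\Gamma)]$-module, it is generated by the values of $c$ on a finite generating set of $\Gamma$. By Proposition \ref{prop_integral}, the ring $\Z[\lambda(\Gamma)]$ is finitely generated as an abelian group. Hence $A_1$ and its subgroup $A$ are free abelian groups of finite rank. We have $\varphi A_1\le A_1$ and $\bigcap_k\varphi^kA_1=0$. So no eigenvalue of $\varphi$ on $A_1$ is an algebraic unit \cite[Lemma~3.2]{QS}.

Put $K=\ker\rho$. By \eqref{eq_equiv}, $\phi$ induces injective endomorphisms of $K$, $A$ and $\lambda(\Gamma)$. Therefore
\[
d=[K:\phi(K)]\cdot[A:\varphi A]\cdot[\lambda(\Gamma):\lambda(\phi(\Gamma))].
\]
By Lemma \ref{lem_translation}, $[A:\varphi A]\ge[\overline A:\varphi\overline A]=[N:\varphi N]=d$. Consequently
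\[
\phi(K)=K,\qquad [A:\varphi A]=d,\qquad \lambda(\phi(\Gamma))=\lambda(\Gamma).
\]

The class of $c(\gamma)$ in $B=A_1/A$ depends only on $\lambda(\gamma)$. So $c(\Gamma)$ and $c(\phi(\Gamma))=\varphi\,c(\Gamma)$ have the same image in $B$, which gives $\varphi B=B$. Every eigenvalue of $\varphi$ on $B\otimes\Q$ is then a unit. Hence $B$ is finite.

Let $\Gamma'=c^{-1}(A)$. This is the stabilizer of $0$ for the affine action of $\Gamma$ on $B$. It has finite index, and it is invariant by \eqref{eq_equiv}. Its image under $\rho$ is $A\rtimes H$, where $H=\lambda(\Gamma')$. The group $H$ acts faithfully on $A$ by Lemma \ref{lem_translation}. Since $[\Gamma':\phi(\Gamma')]=d=[A:\varphi A]$, we have $\varphi H\varphi^{-1}=H$. Together with \eqref{eq_G}, this proves (1) and (2).

Finally, $A\otimes\C$ is a module over the semisimple algebra $\Z[\lambda(\Gamma)]\otimes\C$, whose simple modules are the $W^\iota$. So (3) follows from Proposition \ref{prop_vhs} and Lemma \ref{lem_det}.
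\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_normal}]
(1). Put $G'=G\cap\Gamma'$. Since $G'=\rho^{-1}(H)$ is normal in $\Gamma'$, the subgroup $H$ is normal in $A\rtimes H$. It therefore acts trivially on $A$, so $H=1$. Hence $\Gamma'/G'\cong A$.

(2). Let $X_1$ be the cover with fundamental group $\Gamma'$, and let $\pi\colon X_1\to\T^n$ induce $\rho$. The square commutes up to homotopy because $\T^n$ is aspherical. The homotopy fiber of $\pi$ is the cover $\overline X$ with fundamental group $G'$. As $\phi(G')=G'$, the map $f_1$ induces a homotopy equivalence of $\overline X$. So the square is a homotopy pullback.

Since $\Gamma'/G'$ is abelian, the homological finiteness theorem of Qin--Su \cite[Theorem~5.1]{QS} applies. It says that $H_*(\overline X;\Z)$ is finitely generated.

(3). Suppose $G'$ is not finitely generated. By \cite[Theorem~B1]{BNS}, some nonzero character $\chi\colon\Gamma'\to\mathbb R$ vanishes on $G'$ and lies outside the Bieri--Neumann--Strebel invariant. By Delzant's theorem \cite{Delzant}, $\chi$ factors through an epimorphism from $\Gamma'$ onto the fundamental group $P$ of a compact orientable hyperbolic $2$-orbifold.

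The image of $G'$ in $P$ contains $[P,P]$ and has infinite index. It is thus a free product of infinitely many nontrivial cyclic groups. This is impossible, because $H_1(G';\Z)$ is finitely generated by (2). So $G'$ is finitely generated, and hence so is $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_finite}]
In Theorem \ref{thm_structure}, both $H$ and $\ker\rho$ are finite. So $\Gamma$ is virtually abelian, and some $\Gamma_j$ is free abelian. By \eqref{eq_G}, the intersection of the iterated images of $\Gamma_j$ is trivial. Apply the theorem of Qin--Su on self-covering Poincar\'e spaces \cite[\S1.2]{QS} to the corresponding cover. It shows that $\widetilde X$ is a finitely dominated Poincar\'e space. Being simply connected, $\widetilde X$ is homotopy finite.

If $X$ is aspherical, then the Albanese map of that cover is a homotopy equivalence. It has degree one. It contracts no positive dimensional subvariety, since such a subvariety has nonzero homology class. Hence it is an isomorphism.
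\end{proof}

\section{Further Questions}\label{sec_questions}
Our results leave two parts of the program of Qin--Su unsettled.

First, we have not answered Question \ref{que_main} for general closed manifolds. Theorem \ref{thm_cup} holds for all finite complexes, but we know how to extract translations from it only with the help of Hodge theory.

\begin{question}
Let $X$ be a self-covering finite complex. Must some element of $\Gamma$ act on $N=\hG/D$ as a nontrivial translation?
\end{question}

Second, Theorem \ref{thm_normal} gives only homological finiteness of the fiber, together with finite generation of its fundamental group.

\begin{question}
Let $X$ be a self-covering compact K\"ahler manifold. Is $G$ finitely presented? Is the cover of $X$ with fundamental group $G$ finitely dominated?
\end{question}

By Corollary \ref{cor_finite}, the answer is yes when $G$ is finite.

\end{document}
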